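\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\cG{\mathcal G}
\def\cM{\mathcal M}
\def\cF{\mathcal F}
\def\cP{\mathcal P}
\def\gr{{\rm gr}}
\def\ini{{\rm in}}

\begin{document}

\title[Finite generation without blowing up]{Finite generation of extensions of associated graded rings along a valuation, without blowing up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R\rightarrow S$ be an extension of two dimensional regular local rings, with $R$ excellent and the extension of quotient fields finite and separable. Let $\nu^*$ be a nondiscrete valuation of rational rank 1 dominating $S$, with restriction $\nu$. Cutkosky proved that if $\gr_{\nu^*}(S)$ is finitely generated over $\gr_\nu(R)$, then $S$ lies over $R$, there is no defect and $\nu$ does not split in $S$. He suggested that the converse may hold. We prove it in Theorem \ref{A}, in all characteristics and for all residue fields.

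We then investigate how far the converse extends. For normal $S$ it is governed by the log discrepancy of $\nu$. It always holds when the log discrepancy is infinite, and over an algebraically closed field it fails along every plane valuation with finite log discrepancy and nondivisible value group (Theorem \ref{B}). For regular local rings it fails from dimension three on in positive characteristic, and from dimension four on in characteristic zero (Theorem \ref{C}).
\end{abstract}

\maketitle

Let $\nu$ be a valuation of a field $K$, with value group $\Phi_\nu$ and valuation ring $V_\nu$, which dominates a local domain $R$ with quotient field $K$. Let $\cP_\gamma(R)$ and $\cP_\gamma^+(R)$ be the ideals of elements of value $\ge\gamma$ and $>\gamma$. The associated graded ring
$$
\gr_\nu(R)=\bigoplus_{\gamma}\cP_\gamma(R)/\cP^+_\gamma(R)
$$
is the basic object in Teissier's approach to local uniformization \cite{T}. We write $\ini(f)$ for the initial form of $f$. The same construction applied to $K$ gives a graded field $\gr_\nu(K)$; that is, its nonzero homogeneous elements are invertible.

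Let $K^*$ be a finite separable extension of $K$ and let $\nu^*$ be an extension of $\nu$ to $K^*$. The degree of the extension of Henselizations is $efp^\delta$. Here $e=[\Phi_{\nu^*}:\Phi_\nu]$, $f$ is the degree of the residue field extension, $p$ is the residue characteristic and $\delta=\delta(\nu^*/\nu)$ is the defect (in residue characteristic zero, $\delta=0$ and $p^\delta=1$). The rank of $\gr_{\nu^*}(K^*)$ over $\gr_\nu(K)$ is $ef$. Suppose that $S$ is a local ring of $K^*$ which dominates $R$ and is dominated by $\nu^*$. We say that $S$ \emph{lies over} $R$ if it is a localization of the integral closure of $R$ in $K^*$. Following \cite{C1}, $\nu$ \emph{does not split} in $S$ if no other extension of $\nu$ to $K^*$ dominates $S$.

The rings $\gr_\nu(R)$ and $\gr_{\nu^*}(S)$ are usually not Noetherian, and one would like to know when the second is finitely generated over the first. For defectless extensions of surfaces this is true \emph{after suitable blowing up} of $R$ and $S$, by work of Ghezzi, H\`a and Kashcheyeva \cite{GHK}, Ghezzi and Kashcheyeva \cite{GK} and Cutkosky; see \cite[Theorem 0.1]{C1}. Results of this kind in higher dimension are in \cite{C2}. For the given rings $R$ and $S$, Cutkosky found the necessary conditions stated in 2) below \cite[Theorem 0.5]{C1}, and suggested that a converse may be true. Cutkosky, Mourtada and Teissier \cite{CMT} and Ahmadian and Cutkosky \cite{AC} proved finite generation, in any dimension, when $S=R[z]/(g)$ with $g$ monic of degree prime to $p$ and $\nu$ has a unique extension. An example in \cite[Section 11]{CMT} shows that the hypersurface hypothesis cannot simply be dropped. Certain quotient singularities are studied by Dutta \cite{D}.

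Our first theorem proves the converse, with no restriction on the degree or on the number of generators of $S$ over $R$.

\begin{Theorem}\label{A}
Suppose that $R$ is a two dimensional excellent regular local ring with quotient field $K$, that $K^*$ is finite and separable over $K$, and that $S$ is a two dimensional regular local ring of $K^*$ dominating $R$. Let $\nu^*$ be a nondiscrete valuation of rational rank 1 dominating $S$, with restriction $\nu$ to $K$. Then the following are equivalent.
\begin{enumerate}
\item[1)] $\gr_{\nu^*}(S)$ is a finitely generated $\gr_\nu(R)$-algebra.
\item[2)] $S$ lies over $R$, $\delta(\nu^*/\nu)=0$ and $\nu$ does not split in $S$.
\end{enumerate}
\end{Theorem}

The ring lying over $R$ is in general only normal, and then a new invariant enters. Let $\beta_i$ and $n_i$ be the values and relative degrees of a generating sequence of $\nu$ in $R$ (Section \ref{SecGen}), and set
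$$
A(\nu)=\beta_0+\beta_1+\sum_{i\ge1}(\beta_{i+1}-n_i\beta_i)\in(0,\infty].
$$
This is the usual series for the log discrepancy of $\nu$, called thinness in \cite{FJ}. We only use the series.

\begin{Theorem}\label{B}
Suppose that $R$ is a two dimensional excellent regular local ring, dominated by a nondiscrete valuation $\nu$ of rational rank 1. Consider the pairs $(S,\nu^*)$ such that $S$ lies over $R$ in a finite separable extension $K^*$, $\delta(\nu^*/\nu)=0$ and $\nu$ does not split in $S$.
\begin{enumerate}
\item[1)] If $\gr_{\nu^*}(K^*)$ is spanned over $\gr_\nu(K)$ by initial forms of elements of $S$ of value less than $A(\nu)$, then $\gr_{\nu^*}(S)$ is a finite $\gr_\nu(R)$-module. In particular, this holds for every pair if $A(\nu)=\infty$.
\item[2)] Suppose that $R=k[x,y]_{(x,y)}$ with $k$ algebraically closed, and that $\Phi_\nu$ is not divisible. If $A(\nu)<\infty$, then there is a pair for which $\gr_{\nu^*}(S)$ is not a finitely generated $\gr_\nu(R)$-algebra.
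\end{enumerate}
\end{Theorem}

Thus for the valuations in 2), the converse holds for all normal $S$ if and only if $A(\nu)=\infty$. The condition on $\Phi_\nu$ only excludes the case in which $ef=1$ for every extension.

Theorem \ref{A} does not extend to all dimensions.

\begin{Theorem}\label{C}
Let $k$ be an algebraically closed field. Suppose that $d\ge3$ if $k$ has positive characteristic, and that $d\ge4$ if $k$ has characteristic zero. Then there are a finite separable extension $R\rightarrow S$ of $d$-dimensional algebraic regular local rings over $k$ and a nondiscrete valuation $\nu^*$ of rational rank 1 dominating $S$, such that $\nu^*$ is the unique extension of $\nu$ and $\delta(\nu^*/\nu)=0$, but $\gr_{\nu^*}(S)$ is not a finitely generated $\gr_\nu(R)$-algebra.
\end{Theorem}

So in the theorem of \cite{CMT} and \cite{AC}, ``degree prime to $p$'' cannot be weakened to ``defectless'', and ``hypersurface'' cannot be weakened to ``complete intersection'', even when both rings are regular. We do not settle the case of regular local rings of dimension three and characteristic zero.

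The positive results rest on an estimate for norms (Proposition \ref{Norm}). It shows that an element of $S$ cannot involve a late member of the generating sequence of $R$ unless its value is at least the value of that member.

\section{Local degree, defect and splitting}\label{SecDeg}

\begin{Lemma}\label{Degree}
Suppose that $R$ is a normal Noetherian local domain, $K^*/K$ is finite and separable and $S$ lies over $R$. Let $n$ be the rank of the Henselization $S^h$ over $R^h$. Then $n=ef$ if and only if $\delta(\nu^*/\nu)=0$ and $\nu$ does not split in $S$.
\end{Lemma}

\begin{proof}
Let $K^h$ be the Henselization of $(K,\nu)$, so that $R^h\subset V_\nu^h\subset K^h$. Let $B$ be the integral closure of $R$ in $K^*$. Then $B\otimes_RR^h$ is the product of the Henselizations of $B$ at its maximal ideals. Also, $B\otimes_RK^h=K^*\otimes_KK^h$ is the product of the Henselizations of $K^*$ at the extensions of $\nu$. The factors which make up $S^h\otimes_{R^h}K^h$ are those of the extensions dominating $S$. Hence $n$ is the sum of the numbers $efp^\delta$ over these extensions.
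\end{proof}

When $\nu^*$ has rank 1 we have $\gr(R^h)=\gr(R)$ and $\gr(S^h)=\gr(S)$, since an element of the Henselization is congruent to an element of the ring modulo any power of the maximal ideal.

\begin{Lemma}\label{Integral}
Suppose that $R$ is normal, $S$ is finite over $R$ and $\nu^*$ is the unique extension of $\nu$. Then $\gr_{\nu^*}(S)$ is integral over $\gr_\nu(R)$. So it is a finitely generated algebra if and only if it is a finite module.
\end{Lemma}

\begin{proof}
The conjugates of $s\in S$ all have the same value. So the minimal polynomial $Z^m+c_1Z^{m-1}+\cdots+c_m\in R[Z]$ of $s$ has $\nu(c_l)\ge l\nu^*(s)$, and gives an equation of integral dependence for $\ini(s)$.
\end{proof}

\section{Generating sequences}\label{SecGen}

In this section $R$ is a two dimensional regular local ring with residue field $k$, dominated by a nondiscrete valuation $\nu$ of rational rank 1. We put $\cG=\gr_\nu(R)$ and choose regular parameters $x,y$ with $\nu(x)\le\nu(y)$.

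We use the generating sequences of Spivakovsky \cite{Sp}, in the generality established by Cutkosky and Vinh \cite[Theorems 4.2, 4.10 and 7.1]{CV}; see also \cite[Section 2]{C1}. There are elements $P_0=x$, $P_1=y,P_2,\ldots$ of $R$, with values $\beta_i=\nu(P_i)$, and positive integers $n_1,n_2,\ldots$ with the following properties. Call a monomial $P_0^{a_0}\cdots P_r^{a_r}$ \emph{standard} if $a_j<n_j$ for all $j\ge1$.
\begin{enumerate}
\item[(G1)] For $i\ge 1$, $P_{i+1}-P_i^{n_i}$ is a sum of units times standard monomials in $P_0,\ldots,P_i$ of value $n_i\beta_i$, and $\beta_{i+1}>n_i\beta_i$.
\item[(G2)] The initial forms of the standard monomials are a $k$-basis of $\cG$.
\item[(G3)] For $i\ge1$ there is an iterated quadratic transform $R_i$ of $R$ along $\nu$, with regular parameters $x_i,y_i$, in which each of $P_0,\ldots,P_i$ and $P_{i+1}/y_i$ is a unit times a power of $x_i$.
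\end{enumerate}
Since $\nu$ is not discrete, infinitely many $n_i$ are larger than 1, and $\beta_i\rightarrow\infty$. The same sequence has these properties in $R^h$, with $R_i^h$ in place of $R_i$. So the results of this section also apply to $R^h$.

Let $\cG_i=k[\ini(P_0),\ldots,\ini(P_i)]$. It has as a basis the standard monomials in $P_0,\ldots,P_i$. The domain $\cF_i=\cG_i[\ini(x)^{-1}]$ is finite over $k[\ini(x)^{\pm1}]$, so it is a graded field, and $[\cF_i:\cF_{i-1}]=n_i$. The standard monomials in $P_{i+1},P_{i+2},\ldots$ are a basis of $\cG$ over $\cG_i$, and of $\gr_\nu(K)$ over $\cF_i$.

The partial sums of $A(\nu)$ are
$$
A_i=\beta_0+\beta_1+\sum_{j=1}^i(\beta_{j+1}-n_j\beta_j)=\beta_0+\beta_{i+1}-\sum_{j=1}^i(n_j-1)\beta_j.
$$
A basis monomial of $\cF_i$ in which $x$ has a negative exponent has degree at most $\sum_{j=1}^i(n_j-1)\beta_j-\beta_0$. As in the classical conductor formula for a plane branch, we conclude that
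\begin{equation}\label{conductor}
(\cF_i)_\lambda=(\cG_i)_\lambda\quad\mbox{for all }\lambda>\beta_{i+1}-A_i.
\end{equation}

The next lemma constructs the truncations of MacLane \cite{M} in our setting.

\begin{Lemma}\label{Trunc}
For $i\ge1$ there is a discrete valuation $\nu_i$ of $K$, with $\nu_i\le\nu$ on $R$, which has the following properties.
\begin{enumerate}
\item[1)] $\gr_{\nu_i}(R)=\cG_i[T]$ is a polynomial ring, where $T=\ini_{\nu_i}(P_{i+1})$ has degree $\beta_{i+1}$. The natural map $\cG_i[T]\rightarrow\cG$ is the identity on $\cG_i$ and sends $T$ to $\ini(P_{i+1})$.
\item[2)] The valuation ideals of $\nu_i$ define the $m_R$-adic topology.
\end{enumerate}
In particular, if $g\in R$ and $\nu(g)<\beta_{i+1}$, then $\nu_i(g)=\nu(g)$ and $\ini_{\nu_i}(g)=\ini(g)\in\cG_i$.
\end{Lemma}

\begin{proof}
Let $\nu_i$ be the monomial valuation of $R_i$ which agrees with $\nu$ on $x_i$ and $y_i$. Then $\nu_i\le\nu$ on $R_i$, and $\gr_{\nu_i}(R_i)$ is a polynomial ring $k_i[X,Y]$ over the residue field of $R_i$. The natural map to $\gr_\nu(R_i)$ is injective on $k_i[X]$. By (G3), the $\nu_i$-initial forms of $P_0,\ldots,P_i$ therefore generate a copy of $\cG_i$, over which $T$ is transcendental.

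A standard monomial in $P_1,\ldots,P_j$ has value less than $n_j\beta_j$. So (G1) gives $P_{j+1}\equiv P_j^{n_j}$ modulo $x$. Consequently, for each $N\in\NN$ exactly one of the monomials
$$
P_1^{a_1}\cdots P_i^{a_i}P_{i+1}^t\qquad(a_j<n_j,\ t\in\NN)
$$
is congruent to $y^N$ modulo $x$. Call it $W_N$. Since $R/(x)$ is a discrete valuation ring with parameter $y$, for every $g\in R$ and every $L$ we can write
$$
g\equiv\sum_{a,N<L}c_{a,N}x^aW_N\pmod{(x^L,W_L)},
$$
where each $c_{a,N}$ is zero or a unit. The $\nu_i$-initial forms of the $x^aW_N$ are a basis of $\cG_i[T]$. For any given power of $m_R$, all but finitely many $x^aW_N$ lie in that power. Both assertions follow.
\end{proof}

The following lemma is where finiteness of $A(\nu)$ enters the counterexamples.

\begin{Lemma}\label{Loss}
Suppose that $A(\nu)<\infty$. For each $N\ge1$ there is a constant $C$ such that
$$
P_i\in m_R^N\,\cP_{\beta_i-C}(R)
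$$
for all large $i$, and for all $i$ if $N=1$.
\end{Lemma}

\begin{proof}
Put $N_0=N_1=1$ and $N_j=n_1\cdots n_{j-1}$. The sequence $\beta_j/N_j$ is nondecreasing. So a monomial $\prod_{j\le i}P_j^{a_j}$ of value $n_i\beta_i$ has $\sum a_jN_j\ge N_{i+1}$. By (G1) and induction, $P_j\in m_R^{N_j}$.

Choose $j_0$ with $P_j\in m_R^N$ for $j\ge j_0$, taking $j_0=0$ if $N=1$. Choose $i_1\ge\max(j_0,1)$ so that every standard monomial in the $P_j$ with $j<j_0$ which has value at least $\beta_{i_1}$ is divisible by $x^N$. Set $C_{i_1}=\max(\beta_{i_1},N\beta_0)$ and $C_{i+1}=C_i+\beta_{i+1}-n_i\beta_i$ for $i\ge i_1$.

We claim that $P_j\in m_R^N\cP_{\beta_j-C_i}(R)$ for $j_0\le j\le i$. This is clear for $i=i_1$. Assume it for $i$. Each term of $P_{i+1}$ in (G1) has value $n_i\beta_i$, and is divisible by $x^N$ or by some $P_j$ with $j_0\le j\le i$. So it lies in $m_R^N\cP_{n_i\beta_i-C_i}(R)$, which proves the claim for $i+1$. The $C_i$ are bounded since $A(\nu)<\infty$.
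\end{proof}

\section{No defect and non splitting imply finite generation}\label{SecMain}

Let $R$ and $(S,\nu^*)$ be as in Theorem \ref{B}. By Section \ref{SecDeg}, we may replace $R$ and $S$ by their Henselizations. This preserves regularity and the graded rings. So \emph{in this section $S$ is finite over $R$ and $n=[K^*:K]=ef$}. Being normal of dimension two, $S$ is a free $R$-module. Put $\cM=\gr_{\nu^*}(S)$, and let $\cM_{<\gamma}$ be its part of degree less than $\gamma$. This is a finite dimensional $k$-vector space.

Choose $b_1=1,b_2,\ldots,b_n\in S$ whose initial forms are a basis of $\gr_{\nu^*}(K^*)$ over $\gr_\nu(K)$, and put $\tau_l=\nu^*(b_l)$. Since $n=ef$, the $b_l$ are a $K$-basis of $K^*$, and
$$
\nu^*\Big(\sum a_lb_l\Big)=\min_l\{\nu(a_l)+\tau_l\}\quad\mbox{for }a_l\in K.
$$
Choose $0\ne d\in R$ with $dS\subset\bigoplus Rb_l$, and write $db_lb_m=\sum_jc_{lmj}b_j$ with $c_{lmj}\in R$.

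Let $i$ be so large that $d$, the $b_l$ and the nonzero $c_{lmj}$ have value less than $\beta_{i+1}$. Then
$$
\cF_i^*=\bigoplus_l\cF_i\,\ini(b_l)
$$
is a subring of $\gr_{\nu^*}(K^*)$ which is finite over $\cF_i$. So it is a graded field. For $0\ne s\in S$, write $ds=\sum a_lb_l$ and define
$$
\omega_i(s)=\min_l\{\nu_i(a_l)+\tau_l\}-\nu(d),\qquad
I_i(s)=\ini(d)^{-1}\sum\ini_{\nu_i}(a_l)\,\ini(b_l)\in\cF_i^*[T],
$$
where the sum is over the $l$ at which the minimum is attained. The values of $\omega_i$ lie in a discrete group, and $\omega_i\le\nu^*$ on $S$. Let
$$
\rho_i:\cF_i^*[T]\rightarrow\gr_{\nu^*}(K^*)
$$
send $T$ to $\ini(P_{i+1})$. By Lemma \ref{Trunc},
\begin{equation}\label{specialize}
\mbox{if $\rho_i(I_i(s))\ne0$, then $\nu^*(s)=\omega_i(s)$ and $\ini(s)=\rho_i(I_i(s))$.}
\end{equation}

If $I_i(s)$ has degree $t$ in $T$, the definition only gives $\omega_i(s)\ge t\beta_{i+1}-\nu(d)$. We now remove the error $\nu(d)$.

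\begin{Proposition}\label{Norm}
For $i$ as above and $0\ne s\in S$, we have
$$
\omega_i(s)\ge\beta_{i+1}\deg_TI_i(s).
$$
If $\omega_i(s)<\beta_{i+1}$, then $\ini(s)=I_i(s)\in\cF_i^*$. In particular, $\cM_{<\beta_{i+1}}\subset\cF_i^*$.
\end{Proposition}

\begin{proof}
In the basis $b_1,\ldots,b_n$, multiplication by $s$ has the matrix with entries
$$
e_{jm}=d^{-2}\sum_la_lc_{lmj}.
$$
The elements $d$ and $c_{lmj}$ have the same values and initial forms for $\nu_i$ as for $\nu$. Hence $\nu_i(e_{jm})\ge\omega_i(s)+\tau_m-\tau_j$. The classes of the $e_{jm}$ in these degrees form the matrix of multiplication by $I_i(s)$ on the free $\cF_i[T]$-module $\cF_i^*[T]$.

Let $t=\deg_TI_i(s)$. The leading coefficient of $I_i(s)$ is invertible in $\cF_i^*$, so the determinant of this last matrix is a nonzero polynomial of degree $nt$ in $T$. Therefore the norm $\det(e_{jm})$ of $s$ has $\nu_i$-value $n\omega_i(s)$, and its initial form has degree $nt$ in $T$. But the norm belongs to $R$, so its initial form belongs to $\cG_i[T]$. As $\cG_i$ has no elements of negative degree, $n\omega_i(s)\ge nt\beta_{i+1}$. The other assertions follow from (\ref{specialize}) and $\omega_i\le\nu^*$.
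\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
That 1) implies 2) is \cite[Theorem 0.5]{C1}. Assume 2), and make the reductions above.

Since $S$ is regular, $\nu^*$ has a generating sequence $Q_0,Q_1,\ldots$ in $S$, with values $\gamma_j$ and relative degrees $m_j$. Let $k'$ be the residue field of $S$, which is finite over $k$. The $k'$-algebra $\cM$ is generated by $\ini(Q_0)$ and the $\ini(Q_j)$ with $m_j>1$. So it suffices to show that for all large $j$ with $m_j>1$,
\begin{equation}\label{goal}
\ini(Q_j)\in\cG[k',\ini(Q_0),\ldots,\ini(Q_{j-1})].
\end{equation}

Let $\mathcal E$ be the graded field generated by $\cM_{<\gamma_j}$. By (G2) for $S$, it is generated by $k'$ and $\ini(Q_0),\ldots,\ini(Q_{j-1})$. Since $m_j>1$, we have $\ini(Q_j)\notin\mathcal E$.

Choose $i$ with $\beta_i<\gamma_j\le\beta_{i+1}$. As $j$ is large, Proposition \ref{Norm} applies to $i$ and to $i+1$, and all $\tau_l$ are less than $\gamma_j$. Thus $\cF_i^*\subset\mathcal E$. Since $\gamma_j<\beta_{i+2}$, the proposition gives
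$$
\ini(Q_j)\in\cF_{i+1}^*=\cF_i^*[\ini(P_{i+1})].
$$
It follows that $\ini(P_{i+1})\notin\mathcal E$. Also $\gamma_j=\beta_{i+1}$, for otherwise the proposition would give $\ini(Q_j)\in\cF_i^*\subset\mathcal E$. Now (G2) for $S$ gives
$$
\ini(P_{i+1})=c\,\ini(Q_j)+q,\qquad c\in k',\quad q\in k'[\ini(Q_0),\ldots,\ini(Q_{j-1})].
$$
Since $q\in\mathcal E$, we have $c\ne0$. This proves (\ref{goal}).
\end{proof}

When $S$ is singular we have no such generating sequence in $S$, and we use (\ref{conductor}) instead.

\begin{proof}[Proof of 1) of Theorem \ref{B}]
We may choose the $b_l$ with $\tau_l<A(\nu)$. Let $i$ be as in Proposition \ref{Norm}, and so large that $\tau_l<A_i$ for all $l$. Put $P=P_{i+1}$ and $\beta=\beta_{i+1}$. We will show that
\begin{equation}\label{step}
\cM_{<\beta_{i+2}}\subset\cG\,\cM_{<\beta_{i+1}}.
\end{equation}
By induction on $i$, this implies that $\cM$ is a finite $\cG$-module.

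We first establish a division property in $R$. Suppose that $\lambda>\beta-A_i$. By (\ref{conductor}), every form of $\cG_i[T]$ of degree at least $\lambda+\nu(d)$ lies in the ideal $(\ini(d),T)$. So if $a\in R$ has $\nu_i(a)\ge\lambda+\nu(d)$, successive approximation and 2) of Lemma \ref{Trunc} give $a\equiv dr+Pq$ modulo any power of $m_R$, with $\nu_i(r)\ge\lambda$. By Krull's intersection theorem, $(d,P)$ contains a power of $m_R$. We can therefore absorb the remainder, and obtain
\begin{equation}\label{division}
a=dr+Pq\quad\mbox{with }r,q\in R\mbox{ and }\nu_i(r)\ge\lambda.
\end{equation}

Let $\mathcal N=\cG_i\cM_{<\beta}\subset\cF_i^*$. We next show that the $I_i(s)$ are exactly the nonzero forms of $\mathcal N[T]$. By Proposition \ref{Norm}, each such form is some $I_i(s)$, and $I_i(s)\in\mathcal N$ if $\omega_i(s)<\beta$. Suppose that $\omega_i(s)\ge\beta$, and write $ds=\sum a_lb_l$. We apply (\ref{division}) to $a_l$ with $\lambda=\omega_i(s)-\tau_l>\beta-A_i$, and get $a_l=dr_l+Pq_l$. Then $d(s-\sum r_lb_l)\in PS$. Since $S$ is free over $R$ and $d,P$ are relatively prime,
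$$
s=\sum r_lb_l+Ps'\quad\mbox{with }s'\in S.
$$
Each nonzero term on the right has $\omega_i$-value at least $\omega_i(s)$. If the last term contributes to $I_i(s)$, then $\omega_i(s')=\omega_i(s)-\beta$. So $I_i(s)\in\mathcal N[T]$ by induction on $\omega_i(s)$.

Finally, suppose that $\nu^*(s)<\beta_{i+2}$. By (G1) and (G2), the kernel of $\rho_i$ is generated by $\Psi=\ini_{\nu_i}(P_{i+2})$, which is a monic polynomial in $\cG_i[T]$. If $I_i(s)$ is in this kernel, then division by $\Psi$ in $\mathcal N[T]$ gives $I_i(s)=\Psi I_i(s')$ for some $s'\in S$. Replacing $s$ by $s-P_{i+2}s'$ increases $\omega_i(s)$ and does not change $\ini(s)$. Since $\omega_i\le\nu^*$, after finitely many such steps we have $\rho_i(I_i(s))\ne0$. By (\ref{specialize}), $\ini(s)\in\mathcal N[\ini(P)]$. This proves (\ref{step}).
\end{proof}

\section{Finite log discrepancy and failure of finite generation}

We prove 2) of Theorem \ref{B}. Let $R=k[x,y]_{(x,y)}$ with $\nu(x)\le\nu(y)$, and suppose that $A(\nu)<\infty$. Choose a prime $\ell$ with $\ell\Phi_\nu\ne\Phi_\nu$, and a power $n\ge3$ of $\ell$. By Lemma \ref{Loss} there is a constant $C>0$ such that for all large $i$,
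\begin{equation}\label{rep}
P_i=r_ix^{n-2}+r_i'y^{n-2}\quad\mbox{with }r_i,r_i'\in\cP_{\beta_i-C}(R).
\end{equation}
Choose $h\in k[x,y]$ with $\nu(h)\notin\ell\Phi_\nu$ and $\tau:=\nu(h)/n>C+\beta_0$. For a large integer $N$, consider
$$
F(\sigma)=(x\sigma-y)^n-h+g=a_0\sigma^n+a_1\sigma^{n-1}+\cdots+a_n,
$$
where $g$ is a general $k$-linear combination of the monomials $x^ay^b\sigma^c$ with $N\le a+b\le N+1$ and $0\le c\le n$.

Put $\theta=x\sigma-y$. As a polynomial in $\theta$, $F$ differs from $\theta^n-h$ by terms whose coefficients have value larger than $\nu(h)$. So its roots have value $\tau$, which has order $n$ modulo $\Phi_\nu$. Hence $K^*=K[\sigma]/(F)$ is a field and $e=n$. Thus $\nu$ has a unique extension $\nu^*$, and there is no defect. The extension is separable, as $a_{n-1}\ne0$.

The monomials in $g$ define an immersion of $(\mathbb A^2\setminus\{0\})\times\mathbb P^1$. By Bertini's theorem, the hypersurface $X\subset\mathbb P^1_R$ defined by $F$ is regular over the punctured spectrum of $R$. It is also finite there, since the $a_j$ have no common factor. The ring $S=H^0(X,\mathcal O_X)$ is the ring of the binary form $F$. By \cite{W}, it is free over $R$, with basis $1$ and
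$$
\eta_j=a_0\sigma^j+a_1\sigma^{j-1}+\cdots+a_j\qquad(1\le j\le n-1).
$$
By Serre's criterion $S$ is normal. It is local because $\nu$ has a unique extension. So $(S,\nu^*)$ is one of the pairs considered in Theorem \ref{B}.

Up to terms of value at least $2\tau$, we have
$$
\eta_j=x^{n-j}\sum_{a=0}^j\binom na(-y)^a(y+\theta)^{j-a}.
$$
We expand in $\theta$ and subtract the constant term, which is in $R$. This gives a basis $1,e_1,\ldots,e_{n-1}$ of $S$ with
\begin{equation}\label{basis}
e_j=(-1)^{j-1}\binom{n-2}{j-1}x^{n-j}y^{j-1}\theta+\epsilon_j,\qquad\nu^*(\epsilon_j)\ge2\tau.
\end{equation}

Let $\cM=\gr_{\nu^*}(S)$ and $m=\ini(x\theta)$. By (\ref{basis}), every element of $S$ is the sum of an element of $R$ and an element of value larger than $\beta_0+\tau$. Since $\beta_0+\tau\notin\Phi_\nu$, we have $m\notin\cM$. On the other hand, by (\ref{rep}) and (\ref{basis}),
$$
r_ie_1+(-1)^nr_i'e_{n-1}-x\theta P_i
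$$
has value at least $\beta_i-C+2\tau>\nu^*(x\theta P_i)$. So $m\,\ini(P_i)\in\cM$ for all large $i$.

Suppose that $\cM$ is a finite $\cG$-module. Choose $j$ so that a finite set of generators lies in $\cF_j^*=\bigoplus_{l<n}\cF_j\ini(\theta)^l$, and let $\cM'$ be the $\cG_j$-module which they generate. With $W$ running over the standard monomials in $P_{j+1},P_{j+2},\ldots$, we have
$$
\cM=\bigoplus_W\cM'\ini(W)\subset\bigoplus_W\cF_j^*\ini(W)=\gr_{\nu^*}(K^*).
$$
Take $W=P_i$ with $i$ large and $n_i>1$. Since $m\in\cF_j^*$ and $m\,\ini(P_i)\in\cM$, we get $m\in\cM'\subset\cM$, a contradiction. By Lemma \ref{Integral}, $\cM$ is not a finitely generated $\cG$-algebra. This completes the proof of Theorem \ref{B}.

\section{Regular local rings of higher dimension}

We prove Theorem \ref{C}. Adjoining a variable to $R$ and $S$, with the Gauss valuation giving it value 1, adjoins a variable to both graded rings and preserves the equality $[K^*:K]=ef$. So it is enough to treat $d=3$ in positive characteristic and $d=4$ in characteristic zero.

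Both examples start from a plane valuation. Let $\ell$ be a prime, and put
$$
\beta_0=1,\qquad\beta_1=1+\ell^{-1},\qquad\beta_{i+1}=\ell\beta_i+\ell^{-i-1}.
$$
In a polynomial ring $k[P_0,P_1]$, let $P_{i+1}=P_i^\ell-U_i$, where $U_i$ is the standard monomial in $P_0,\ldots,P_{i-1}$ of weight $\ell\beta_i$. These are the key polynomials of a valuation $\nu_0$ (\cite{M}, \cite{Sp}). It has value group $\ZZ[1/\ell]$, all $n_i$ are equal to $\ell$, and $A(\nu_0)<\infty$. The standard monomials are a $k$-basis of the polynomial ring, and they have distinct values.

Let $\mathcal H$ be the associated graded ring of $\nu_0$. For $i\ge1$, all degrees of $\mathcal H$ which are less than $\beta_i$ lie in $\ell^{1-i}\ZZ$, and $\beta_i$ does not. So every homogeneous system of generators of the algebra $\mathcal H$, or of its maximal ideal $\mathcal H_+$, has an element in each degree $\beta_i$.

\subsection*{Dimension three, characteristic $p>0$}
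Take $\ell\ne p$, $P_0=x$ and $P_1=z$, and fix an integer $N>A(\nu_0)$. Let
$$
u=z^p-x^{(p-1)N}z,\qquad R=k[x,y,u]_{(x,y,u)}\subset S=k[x,y,z]_{(x,y,z)}.
$$
Then $S$ is finite over $R$, and $K^*/K$ is cyclic of degree $p$. Its Galois group is generated by the automorphism $\phi$ which fixes $x,y$ and sends $z$ to $z+x^N$. Put $\xi=(y-xz)/x^{N+1}$, and define $\nu^*$ on $K^*=k(x,z)(\xi)$ by
$$
\nu^*\Big(\sum a_j\xi^j\Big)=\min\nu_0(a_j).
$$
This valuation dominates $S$.

The recursion for the $P_i$ gives, by induction,
$$
\nu_0\Big(\frac{\phi(P_i)}{P_i}-1\Big)\ge N-\beta_1-\sum_{j=1}^{i-1}(\beta_{j+1}-\ell\beta_j)>0.
$$
So $\phi$ preserves $\nu_0$. Since $\phi(\xi)=\xi-1$, it preserves $\nu^*$ and acts with order $p$ on the residue field. Hence $\nu^*$ is the unique extension of $\nu$, $f=p$, and there is no defect.

We have $\mathcal H\subset\gr_{\nu^*}(S)\subset\mathcal H[\xi]$. Setting $\xi=0$ gives a graded surjection $\gr_{\nu^*}(S)\rightarrow\mathcal H$. A nonzero form in the image of $\gr_\nu(R)$ is the initial form of some $g\in k[x,xz,u]$, and such a $g$ has $g(0,z)\in k[z^p]$. Suppose that $\nu_0(g)=\beta_i$ with $i\ge1$. Then $P_i$ occurs in the expansion of $g$ in standard monomials. The standard monomials not involving $x$ reduce to distinct powers of $z$ modulo $x$, so $z^{\ell^{i-1}}$ occurs in $g(0,z)$. This is impossible, since $\ell\ne p$.

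Thus the image of $\gr_\nu(R)$ is zero in each degree $\beta_i$ with $i\ge1$, and $\mathcal H$ is not finitely generated over it. So $\gr_{\nu^*}(S)$ is not finitely generated over $\gr_\nu(R)$.

\subsection*{Dimension four, characteristic zero}
We use a classical pencil of plane cubics with a single base point, known from Orevkov's construction of rational cuspidal curves \cite{O}. It is spanned by
$$
F=XYZ-X^3-Y^3,\qquad H=YZ^2-X^2Z-XY^2,
$$
which satisfy
\begin{equation}\label{pencil}
Z^2F+XY^4=(XZ-Y^2)H.
\end{equation}
We dehomogenize by setting $Z=1+2X-Y/2$. The linear term of $H$ is $Y$, so $k[[X,Y]]=k[[X,H]]$. Modulo $H$ we have $Y=X^2+\cdots$, and so $F=-X^9+\cdots$ by (\ref{pencil}).

The cubic parts of $F$ and $H-2F$ are
$$
-X^3+2X^2Y-\tfrac12XY^2-Y^3\qquad\mbox{and}\qquad\tfrac12X^2Y-2XY^2+\tfrac94Y^3.
$$
Let $c_1,c_2$ be the two roots of $2c^2-8c+5$, and put $C_j=-F+(4-6c_j)(H-2F)$. Using $c_j^2=4c_j-\frac52$ and $c_j^3=\frac{27}2c_j-10$, we see that the cubic part of $C_j$ is $(X-c_jY)^3$. The polynomials $C_1,C_2$ have the same span as $F,H$.

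Take new variables $x,y$, put $\lambda=x^3y^2$ and $\mu=x^2y^3$, and define
$$
s=\lambda(X-c_1Y),\qquad t=\mu(X-c_2Y),\qquad u=\lambda^3C_1,\qquad v=\mu^3C_2.
$$
Then $u-s^3$ is a $k$-linear combination of the $\lambda^{3-a}\mu^{-b}s^at^b$ with $a+b\le2$, and $v-t^3$ is a combination of the $\lambda^{-a}\mu^{3-b}s^at^b$. All these coefficients are nonconstant monomials in $k[x,y]$. Hence
$$
R=k[x,y,u,v]_{(x,y,u,v)}\subset S=k[x,y,s,t]_{(x,y,s,t)}
$$
is a finite extension of degree 9, with $K=k(x,y,F,H)$ and $K^*=k(x,y,X,Y)$.

Take $\nu_0$ on $k(x,y)$ with $\ell=2$. By Lemma \ref{Loss}, there is a constant $C$ such that for all $i$ we have $P_i=xr_i+yr_i'$, where $r_i,r_i'\in k[x,y]_{(x,y)}$ have value at least $\beta_i-C$. Choose $\tau\in\frac19+\NN$ with $\tau>C+\nu_0(x^2y^2)$, and an integer $\tau'>9\tau$. Expanding elements of $k[x,y][X,Y]$ in $k[x,y][[X,H]]$, we define
$$
\nu^*\Big(\sum g_{ab}X^aH^b\Big)=\min\{\nu_0(g_{ab})+a\tau+b\tau'\}.
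$$
This is a nondiscrete valuation of rational rank 1 which dominates $S$. The ring $\cM=\gr_{\nu^*}(S)$ is contained in the polynomial ring $\mathcal H[X,H]$. The initial forms $-X^9$ and $H$ of $F$ and $H$ are algebraically independent over $\mathcal H$. So
$$
\gr_\nu(R)\subset\mathcal H[X^9,H]\quad\mbox{and}\quad\Phi_\nu=\ZZ[1/2].
$$
Since $\tau$ has order 9 modulo $\Phi_\nu$, we have $e=9$. Thus $\nu^*$ is the unique extension of $\nu$, and there is no defect.

Let $\pi:\cM\rightarrow\mathcal H$ take the coefficient of $X^1H^0$. It is linear over $\gr_\nu(R)$, acting on $\mathcal H$ through the constant coefficient. The series $s$ and $t$ have no constant term, and their coefficients of $X$ are $\lambda$ and $\mu$. So every $g\in k[x,y,s,t]$ has $g_{10}\in(\lambda,\mu)=x^2y^2(x,y)$. Therefore $\pi(\cM)\subset\ini(x^2y^2)\mathcal H_+$. On the other hand,
$$
r_is+r_i't-x^2y^2P_iX
$$
has value at least $\beta_i-C+2\tau>\nu^*(x^2y^2P_iX)$. So $\ini(x^2y^2P_i)X\in\cM$ for all $i$, and
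$$
\pi(\cM)=\ini(x^2y^2)\,\mathcal H_+.
$$
This ideal of $\mathcal H$ is not finitely generated, so $\cM$ is not a finite $\gr_\nu(R)$-module. By Lemma \ref{Integral}, it is not a finitely generated $\gr_\nu(R)$-algebra. This completes the proof of Theorem \ref{C}.

\end{document}
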